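\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\bar\mu}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\out}{out}

\title{Constant-Factor Pairwise Fair $k$-Median\\ with Arbitrarily Small Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clustering of points from $\ell$ groups is pairwise fair if no cluster has more than $t$ times as many points of one group as of another. For $k$-median with an unrestricted number of groups, polynomial-time algorithms achieve ratio $O(\log k)$ with no violation, or ratio $O(1)$ with an additive violation of $t$ points. The second guarantee allows a cluster to miss a group altogether.

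We show that an arbitrarily small violation suffices for a constant factor. For every integer $t$ and every $\eps\in(0,1]$, we find in polynomial time a clustering of expected cost $O(\log(2/\eps))$ times that of the best exactly fair clustering. The ratio does not depend on $k$, $\ell$ or $t$. Every cluster contains every group, the additive violation is at most $\lceil\eps t\rceil$, and setting aside an $\eps$ fraction of each group makes every cluster exactly fair.

The theorem also improves the $O(\log k)$ bound with no violation at all. The ratio becomes $O(\log(2\min\{k,N_{\max}/t\}))$, where $N_{\max}\ge t$ is the size of the largest group, and it becomes $O(\log\log(n\Delta))$ for most large values of $t$, where $\Delta$ is the aspect ratio.

The algorithm uses tree embeddings only inside neighborhoods of $O(1/\eps)$ fractionally open centers. Between neighborhoods it rounds a few nearly integral totals down more often than their marginals prescribe. A covering lemma for dual potentials of integral flows shows that this protects the lower bounds of all groups at once.
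\end{abstract}

\section{Introduction}
\label{sec:intro}

When decisions are made cluster by cluster, one may want every cluster to contain comparable numbers of people from every protected group. Chierichetti, Kumar, Lattanzi and Vassilvitskii~\cite{CKLV} formalized this for two groups. We study the version with any number of groups~\cite{BFS,BCFJMV}.

\begin{definition}[Pairwise fair $k$-median]
\label{def:pfc}
We are given $n$ points in a metric space, partitioned into groups $P_1,\dots,P_\ell$ of sizes $N_1,\dots,N_\ell$, and integers $k,t\ge1$. A set $C$ of points is \emph{$t$-fair} if
\[
\max_a|C\cap P_a|\le t\min_a|C\cap P_a|.
\]
The task is to assign the points to at most $k$ centers so that every cluster is $t$-fair and the total distance from points to their centers is minimized. The optimal value is $\OPT_t$, or simply $\OPT$.
\end{definition}

The following guarantees are known when $\ell$ is part of the input.
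\begin{itemize}[leftmargin=*]
\item \textbf{Parameterized time.} An exactly fair constant-factor approximation takes time $(k\ell)^{O(k)}n^{O(1)}$~\cite{BFS}.
\item \textbf{Exact fairness.} Bandyapadhyay et al.~\cite{BCFJMV} gave ratio $O(k^2\ell t)$ in polynomial time, and Vakilian~\cite{Vak} improved it to $O(\log k)$. Pairwise fair $k$-median is at least as hard to approximate as soft uniform capacitated $k$-median~\cite{BCFJMV}, for which the best published ratio is also $O(\log k)$~\cite{ABMMW}.
\item \textbf{Additive violation.} Rounding the assignment LP, as in~\cite{BCFN,BGKKRSS}, gives a constant factor with $\max_a|C\cap P_a|\le t\min_a|C\cap P_a|+t$; see~\cite{BCFJMV}.
\end{itemize}

The last guarantee says little about small clusters. It permits a cluster with $t$ points of one group and none of another, so it is compatible with a clustering in which no cluster contains two groups. We ask how much violation is needed to remove the dependence on $k$.

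\subsection{Our results}

\begin{theorem}[See Section~\ref{sec:main}]
\label{thm:main}
There is a randomized polynomial-time algorithm that, given a feasible instance and $\eps\in(0,1]$, assigns all points to at most $k$ centers at expected cost $O(\log(2/\eps))\cdot\OPT$. For every outcome of the random choices:
\begin{enumerate}[label=(\roman*)]
\item Every nonempty cluster $C$ contains every group, and
\[
\max_a|C\cap P_a|\le t\min_a|C\cap P_a|+\lceil\eps t\rceil .
\]
\item Removing at most $\eps N_a$ points of each group $a$ makes every cluster $t$-fair. No point of group $a$ has to be removed if $\eps N_a<t$.
\item At most $\eps tk$ clusters are not $t$-fair. If $\eps\le1/k$, all clusters are $t$-fair.
\end{enumerate}
\end{theorem}

The cost includes the points removed in (ii), and $\OPT$ is the optimum with no violation and no removed points. For constant $\eps$ the ratio is a constant. For $\eps=1/t$ the violation is a single point and the ratio is $O(\log 2t)$. For $\eps=1/k$ we recover the $k$-median theorem of~\cite{Vak} for integer $t$.

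The theorem also gives new bounds for exact fairness. Let $N_{\max}=\max_aN_a$, and let $\Delta$ be the ratio of the largest to the smallest nonzero distance among the points and the allowed centers. All values $t\ge N_{\max}$ define the same problem, so we assume $t\le N_{\max}$.

\begin{corollary}[Exact fairness]
\label{cor:exact}
Each of the following bounds on the expected cost is achieved in randomized polynomial time with every cluster $t$-fair.
\begin{enumerate}[label=(\alph*)]
\item $O(\log(2\min\{k,N_{\max}/t\}))\cdot\OPT_t$.
\item $O(\log(2t/s))\cdot\OPT_{t-s}$, for any integer $1\le s\le t/2$.
\item $O(\log(L/\eta))\cdot\OPT_t$ for all but an $\eta$ fraction of the integers $t\in[T,2T)$. Here $L=2+\log_2(n\Delta)$, $\eta\in(0,1]$, and $T\ge L/\eta$ is an integer.
\end{enumerate}
\end{corollary}

For $t=N_{\max}$, fairness asks exactly that every cluster contain every group. Part (a) gives a constant factor for this problem with any number of groups.

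We do not obtain a constant factor with no violation for every $t$. We also do not treat $k$-means or non-integral $t$, both of which are covered in~\cite{Vak}.

\subsection{Technical overview}

\paragraph{Step 1: bases.} As in~\cite{BCFJMV,Vak}, we fix the centers and look for an integer \emph{base} $h_f$ at each center $f$. The center must then receive between $h_f$ and $th_f$ points of each group. Given $h$, the groups are independent transportation problems. The difficulty is that one $h$ has to suit all of them.

\paragraph{Steps 2 and 3: local trees.} Given a fractional base vector $\mu$, we split the centers into random \emph{cells}. Each cell lies in a ball holding less than $\Gamma=\Theta(1/\eps)$ fractionally open centers, and we embed it into a tree. The loss is $O(\log\Gamma)$, however many centers the cell has. The trees depend on $\mu$, and the relaxation that defines $\mu$ needs inequalities that depend on the trees. Online gradient descent resolves this circularity.

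\paragraph{Step 4: rounding the cell totals.} We collect cells into \emph{chains} with at least $\Gamma$ fractionally open centers each. Within a chain, rounding errors cancel up to $O(1)$ units of base. Losing these units costs each group $O(t)$ seats, which we replace by giving $\lceil\eps t\rceil$ extra seats to $O(1/\eps)$ open centers.

Lower bounds have no such remedy: a center that lacks the only point of some group is not nearly fair. Rounding down is safe for them. However, a cell with total $j-\theta$ can be rounded down only with probability $O(\theta)$, since the relaxation pays only a $\theta$ fraction of the resulting overflow. So when $\theta$ is small, the cell is usually rounded up, and every group may be short of a $\theta$ fraction of a point there. These shortages can add up across many chains, and differently for different groups.

We round a bounded amount of such cells in each chain down with probability $8\theta$. This guarantees a freed unit near every place where the shortages add up to $1/8$. It remains to show that sparser shortages cost nothing. This is where we use that both $h$ and the group counts are integers. An integral transportation problem of cost $W$ has an optimal dual potential supported on balls of total radius $O(W)$ (Lemma~\ref{lem:cover}). Shortages that are sparse in each of these balls account for only a small fraction of $W$.

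\paragraph{Step 5: assignment.} One minimum-cost flow per group produces the clustering.

\subsection{Related work}

\paragraph{Fair clustering.} The closest work is~\cite{Vak}, from which we take the formulation by bases and the idea of pricing them on a tree. Dai, Makarychev and Vakilian~\cite{DMV} used tree embeddings earlier for representational fairness. Constant factors with exact fairness are known for $t=1$~\cite{BFLS} and for $k$-center~\cite{BCFJ}. Arutyunova et al.~\cite{AFHKSS} use outliers to attain prescribed group ratios in $k$-center.

\paragraph{Capacitated clustering.} Theorem~\ref{thm:main} is a counterpart of the constant-factor approximations for capacitated $k$-median with $1+\eps$ capacity violation~\cite{BRU,DL16,DL26}, whose ratios are polynomial in $1/\eps$. From that work we take two ideas: regions with $\Theta(1/\eps)$ fractional centers can absorb rounding errors, and the relaxation should be strengthened on sets that depend on the current fractional solution. Those papers have one family of clients and no lower bounds. Here we have $\ell$ families, each with lower bounds that must hold exactly.

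\paragraph{Tools.} We use filtering~\cite{CGTS}, the random pivot rule of Ailon, Charikar and Newman~\cite{ACN}, and the random partitions of~\cite{CKR,FRT}. The partitions are analyzed by volume ratios as in~\cite{MN}, at a scale that varies with the location as in~\cite{LN}. The selection in Lemma~\ref{lem:cover} is a Vitali covering argument.

\section{Preliminaries}
\label{sec:prelim}

Balls $B(v,r)$ are closed. We write $x(S)=\sum_{v\in S}x_v$ and $x^+=\max\{x,0\}$, and $\mathbf 1_v$ is a unit vector. ``Lipschitz'' means $1$-Lipschitz. Disjoint unions of $t$-fair sets are $t$-fair, so an instance is feasible exactly when $N_{\max}\le tN_{\min}$, where $N_{\min}=\min_aN_a$.

\subsection{Transportation}

A \emph{flow} on a finite metric space $(X,d)$ is a nonnegative function $z$ on ordered pairs. Its cost is $\sum z_{uv}d(u,v)$, and $\out_z(v)$ is its net outflow at $v$. For $b\in\R^X$ let
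\begin{equation}
\label{eq:W}
W(b)=\min\{\cost(z):\out_z\ge b\}
=\max\{\ip gb: g\ge0,\ g\text{ Lipschitz}\},
\end{equation}
where the equality is LP duality. The function $W$ is monotone, convex and subadditive, and it is finite exactly when $b(X)\le0$.

For $x,x'\ge0$, the value $W(x-x')$ is the cost of a cheapest \emph{plan} that ships all of $x$ directly into the capacities $x'$. By the triangle inequality, some optimal plan keeps $\min\{x_v,x'_v\}$ in place at every $v$. It can be taken integral if $x$ and $x'$ are.

\begin{observation}
\label{obs:back}
Suppose that all prefix sums of $\zeta_1,\dots,\zeta_m$ are at most $a\ge0$. Then the positive entries can be shipped to earlier negative entries and to a reservoir of capacity $a$.
\end{observation}
\begin{proof}
Scan from left to right and use the reservoir only when the earlier negative entries are exhausted. Its load is the largest prefix sum, or zero if all are negative.
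\end{proof}

\subsection{Rounding and chains}

\begin{lemma}[\cite{BCKM}]
\label{lem:laminar}
Given $x\in\R^X$ and two laminar families on $X$, one can compute in polynomial time an explicit distribution on integer vectors $h$ with mean $x$ such that always $h(S)\in\{\lfloor x(S)\rfloor,\lceil x(S)\rceil\}$ for every singleton and every set $S$ of either family.
\end{lemma}

\begin{lemma}[Chains]
\label{lem:chains}
Let $(X,d)$ be a finite metric space with weights $\omega\ge0$, let $0<\gamma\le\omega(X)$, and let $\varrho(v)=\min\{r:\omega(B(v,r))\ge\gamma\}$. Then $\varrho$ is Lipschitz, and $X$ can be partitioned in polynomial time into ordered lists, called \emph{chains}, each of weight at least $\gamma$, with the following property. Call the shortest prefix of weight at least $\gamma$ the \emph{core} of a chain. If $u$ precedes $v$ in a chain, or lies in the core of the chain of $v$, then $d(u,v)\le5\varrho(v)$.
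\end{lemma}
\begin{proof}
The Lipschitz property follows from $B(u,r)\subseteq B(v,r+d(u,v))$. Scan the points by increasing $\varrho$, and select $w$ if no selected point is within distance $2\varrho(w)$. Assign every point to a nearest selected point $w$, and order the points assigned to $w$ by their distance from $w$.

Distinct selected points $w,w'$ are more than $2\max\{\varrho(w),\varrho(w')\}$ apart. Hence the chain of $w$ contains $B(w,\varrho(w))$, and this ball contains the core. Every $v$ in the chain has $d(v,w)\le2\varrho(v)$, so $\varrho(w)\le3\varrho(v)$. Both distance bounds follow by passing through $w$.
\end{proof}

\section{Reduction to a repair problem on $k$ centers}
\label{sec:reduction}

Run a constant-factor approximation for unconstrained $k$-median~\cite{CGTS}. Let $\sigma$ send each point to a nearest center, let $F$ be the set of centers that receive a point, and let $U=O(\OPT)$ be the cost. Let $y_a(f)$ be the number of points of group $a$ sent to $f$, and put $n_f=\sum_ay_a(f)$.

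The \emph{repair cost} of an assignment $\phi$ to $F$ is $\sum_xd(\sigma(x),\phi(x))$. The true cost of $\phi$ exceeds its repair cost by at most $U$. Let $Z^\star$ be the least repair cost of a fair assignment.

\begin{lemma}[\cite{BCFJMV,Vak}]
\label{lem:projection}
$Z^\star\le2\,\OPT+2U$.
\end{lemma}
\begin{proof}
Send each optimal cluster, with center $c$, to the member $f$ of $F$ nearest to $c$. The result is fair. A point $x$ of this cluster has $d(\sigma(x),f)\le2d(\sigma(x),c)\le2d(x,\sigma(x))+2d(x,c)$.
\end{proof}

From now on every point sits at its center in $F$. Lower and upper bounds can be handled separately.

\begin{lemma}
\label{lem:split}
Let $0\le h\le c$ be integer vectors on $F$. If $W(h-y_a)$ and $W(y_a-c)$ are finite, then group $a$ has an assignment with loads between $h$ and $c$ and repair cost at most their sum.
\end{lemma}
\begin{proof}
Give center $f$ a total of $c_f$ seats, of which $h_f$ are mandatory. The two integral plans give two matchings between points and seats. One covers the mandatory seats and the other covers the points. By the Mendelsohn--Dulmage theorem~\cite{MD}, their union contains a matching that covers both.
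\end{proof}

\paragraph{Bounding the diameter.} Let $Z_0$ be the least threshold such that, when centers at distance at most $Z_0$ are joined, the points of every connected component form a $t$-fair set. If $Z_0=0$, then $\sigma$ is fair and we return it. Otherwise every fair assignment moves some point by at least $Z_0$, and merging each component gives
\[
Z_0\le Z^\star\le n|F|Z_0.
\]
An optimal repair therefore respects the components at threshold $n|F|Z_0$. We solve these components separately, and the guarantees of Theorem~\ref{thm:main} add up over them. So we may assume that $0<\diam F\le n^3Z_0$, and we may lose an additive $O(Z_0/n)$ in the repair cost of each component. We keep the notation $F,N_a,Z^\star$ for one component.

\paragraph{The relaxation.} Let
\[
\mathcal K=\{\mu\in\R^F_{\ge0}:\lceil N_{\max}/t\rceil\le\mu(F)\le N_{\min}\},
\]
\[
\Lambda(\mu)=\sum_a\bigl(W(\mu-y_a)+W(y_a-t\mu)\bigr)+\sum_fn_fW(\mathbf 1_f-\mu).
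\]
Let $h^\star_f$ be the smallest group count at $f$ in an optimal repair. All group counts at $f$ lie in $[h_f^\star,th_f^\star]$. Hence $h^\star\in\mathcal K$ and $\Lambda(h^\star)\le3Z^\star$.

\section{Local trees}
\label{sec:trees}

Set $\Gamma=26\lceil1/\eps\rceil+13$. In Sections~\ref{sec:pivot} and~\ref{sec:hierarchy} we fix $\mu\in\mathcal K$ and sample a structure from it.

\subsection{Consolidating small fractional bases}
\label{sec:pivot}

Let $r(f)=\min\{r:\mu(B(f,r))\ge1/2\}$. This function is Lipschitz. The centers at distance less than $r(f)$ from $f$ have mass less than $1/2$, so
\begin{equation}
\label{eq:r}
\sum_fn_f\,r(f)\le2\Lambda(\mu).
\end{equation}

Call distinct centers $u,v$ \emph{adjacent} if $d(u,v)<\frac14\min\{r(u),r(v)\}$. While centers remain, pick a remaining center $v$ with probability proportional to $\mu_v$, or arbitrarily if no mass remains. Declare $v$ a \emph{pivot}. Set $p(u)=v$ for $u=v$ and for all remaining neighbors $u$ of $v$, and remove these centers. Let $V$ be the set of pivots. Put $\bmu_v=\mu(p^{-1}(v))$ on $V$ and $\bmu=0$ elsewhere, and let $\omega_v=\min\{\bmu_v,1\}$.

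\begin{lemma}
\label{lem:pivot}
We have $\E\bmu=\mu$, and the following always hold.
\begin{enumerate}[label=(\alph*)]
\item $d(u,p(u))\le\frac14\min\{r(u),r(p(u))\}$ for all $u\in F$.
\item Distinct pivots $u,v$ satisfy $\max\{r(u),r(v)\}\le5d(u,v)$.
\item If $v\in V$ and $r(v)>0$, then $\bmu_v<1/2$.
\item $\omega(B(v,\frac32r(v)))\ge1/2$ for all $v\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Think of the mass of the removed centers as moving to their pivot. Consider a step with remaining mass $M>0$, and two remaining adjacent centers $u,v$. The expected transfer from $u$ to $v$ is $\mu_u\mu_v/M$, and so is the expected transfer from $v$ to $u$. Hence the mass vector is a martingale.

Parts (a) and (c) follow from the definition of adjacency. Part (b) holds because pivots are not adjacent and $r$ is Lipschitz. For (d), the centers in $B(v,r(v))$ have radius at most $2r(v)$, so their mass moves by at most $r(v)/2$.
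\end{proof}

The next lemma moves the lower-bound problem of a group onto the pivots. It needs care because a center may have a point at distance much smaller than $r$.

\begin{lemma}
\label{lem:private}
Fix a group, write $y=y_a$, and let $\kappa(f)$ be the minimum of $r(f)$ and the distance from $f$ to the nearest point of the group. There is an integer vector $\tilde y\ge0$ on $V$, determined by $\mu$, $y$ and the map $p$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\E\,W(\bmu-\tilde y)=O(W(\mu-y))$ and $\E\ip\kappa\bmu\le W(\mu-y)$.
\item $W(h-y)=O(W(h-\tilde y)+\ip\kappa h)$ for every integer vector $0\le h\le\lceil\bmu\rceil$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $d(w,v)<r(v)/10$ for some pivot $v$, put $\pi(w)=v$. This pivot is unique by Lemma~\ref{lem:pivot}(b). Otherwise put $\pi(w)=p(w)$. In both cases $d(w,\pi(w))\le r(\pi(w))/4$, and so $r(\pi(w))\le\frac43r(w)$. Let $\tilde y(v)=y(\pi^{-1}(v))$.

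(a) Every unit shipped from $f$ travels at least $\kappa(f)$, so $\E\ip\kappa\bmu=\ip\kappa\mu\le W(\mu-y)$. It remains to show that always
\[
W(\bmu-\tilde y)=O(W(\mu-y)+\ip\kappa\bmu).
\]
Take an optimal plan from $\mu$ into $y$. Call an arc $(u,w)$ \emph{long} if $d(u,w)\ge r(u)/10$, and \emph{short} otherwise. Replace each arc $(u,w)$ by $(p(u),\pi(w))$. This gives a plan from $\bmu$ into $\tilde y$. The image of a long arc has length $O(d(u,w))$, and the image of a short arc has length $O(r(p(u)))$.

Call a pivot $v$ \emph{free} if $r(v)>0$, $\tilde y(v)\ge1$, and the images of long arcs bring at most $1/2$ into $v$. For each free $v$, keep at $v$ all the mass that leaves $v$ on images of short arcs. This respects the capacity of $v$. Indeed, a short arc $(u,w)$ with $\pi(w)=v$ has
\[
d(u,v)<r(v)/4+(r(v)+d(u,v))/10,
\]
so $d(u,v)<r(v)$. Thus all load at $v$ other than that of long arcs comes from centers at distance less than $r(v)$, which have mass less than $1/2$. The loads of the other pivots do not increase.

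Now let $v$ be a pivot that is not free and has short arcs leaving it. Then $r(v)>0$, and these arcs cost $O(\bmu_vr(v))$. If $\tilde y(v)=0$, then $\kappa(v)\ge r(v)/10$, which pays for them. Otherwise long arcs bring more than $1/2>\bmu_v$ into $v$. Each such arc $(u,w)$ has $r(v)\le\frac43(r(u)+d(u,w))\le15d(u,w)$, so these arcs pay.

(b) Take an optimal integral plan from $h$ into $\tilde y$ that keeps as much as possible in place, and realize it with the actual points. A unit shipped from $u$ to $v\ne u$ pays at most $r(v)/4\le\frac54d(u,v)$ extra. Units kept at a pivot with $r(v)=0$ pay nothing. If $r(v)>0$, then $h_v\le1$, and we give a unit kept at $v$ the nearest point in $\pi^{-1}(v)$. If some point is at distance less than $r(v)/10$, this costs $\kappa(v)$. Otherwise it costs at most $r(v)/4\le\frac52\kappa(v)$.
\end{proof}

\subsection{The hierarchy}
\label{sec:hierarchy}

In this subsection all balls are taken in $V$. If $\omega(V)\ge\Gamma$, let
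\[
R(v)=\min\{R:\omega(B(v,R))\ge\Gamma\}.
\]
Otherwise let $R(v)=8\diam F$. In both cases $R$ is positive and Lipschitz, and balls around $v$ of radius less than $R(v)$ have weight less than $\Gamma$.

Order the pivots of positive weight by sampling without replacement, with probabilities proportional to $\omega$. Independently choose $\beta$ uniformly from $[1,2]$. The \emph{label} of $v$ at level $i\ge0$ is the first pivot in the ball
\[
B\bigl(v,\ \beta2^{-i}R(v)/8\bigr),
\]
or $v$ itself if this ball has weight zero. A \emph{node} at level $i$ is a class of pivots that have the same labels at levels $0,\dots,i$. We stop at a level where all radii are below the minimum distance. There are polynomially many levels, and the last consists of singletons. The nodes at level $0$ are the \emph{cells}. If $\omega(V)<\Gamma$, there is only one cell.

A node $S$ at level $i$ has weight $w_S=2^{-i}\min_{v\in S}R(v)$. For a cell $C$ we write $R_C=w_C$. Two members of $S$ share a label, so $\diam S\le2^{-i-1}(\min_SR+\diam S)$. Therefore $\diam S\le w_S$. Moreover, the parent of $S$ has weight at most $2w_S$. For pivots $u,v$ let
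\[
\tau(u,v)=\sum_{S:\ u\in S,\ v\notin S}w_S .
\]

\begin{lemma}
\label{lem:stretch}
Given the map $p$, all $u,v\in V$ satisfy $\E\,\tau(u,v)\le\lambda\,d(u,v)$, where $\lambda=320+64\ln(2\Gamma)$.
\end{lemma}
\begin{proof}
Let $d=d(u,v)>0$ and $s_i=2^{-i}R(u)/8$. If the labels of $u$ and $v$ first differ at level $i$, then $\tau(u,v)\le16s_i$. Levels with $s_i\le10d$ contribute at most $320d$ to the expectation.

Let $s_i>10d$. The two balls that define the labels contain $B(u,\beta s_i-2d)$ and are contained in $B(u,\beta s_i+2d)$. The inner ball has radius more than $8d\ge\frac32r(u)$, so it has weight at least $1/2$ by Lemma~\ref{lem:pivot}. The outer ball has radius less than $R(u)$, so it has weight less than $\Gamma$. The labels agree if the first pivot of the outer ball lies in the inner one.

Put $M(x)=\ln\omega(B(u,x))$. Since $1-x\le\ln(1/x)$, the labels differ with probability at most
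\[
\frac1{s_i}\int_{s_i}^{2s_i}\bigl(M(x+2d)-M(x-2d)\bigr)\,dx .
\]
The intervals $[s_i,2s_i]$ of these levels tile one interval. All values of $M$ involved lie in $[\ln\frac12,\ln\Gamma]$, and $M$ is monotone. So the integrals sum to at most $4d\ln(2\Gamma)$.
\end{proof}

Choose an anchor $c\in C$ in each cell. For distinct cells define
\[
\delta(C,C')=d(c,c')+R_C+R_{C'}.
\]
This is a metric on the cells, and we write $W_\delta$ for its transportation cost. If $u\in C$ and $v\in C'\ne C$, then $R_{C'}\le2R_C+d(u,v)$, and hence
\begin{equation}
\label{eq:delta}
d(u,v)\le\delta(C,C')\le3d(u,v)+6R_C\le3d(u,v)+6\tau(u,v).
\end{equation}
For $b\in\R^V$, let $\hat b$ be its vector of cell totals.

\begin{lemma}
\label{lem:bottomup}
Every $b\in\R^V$ satisfies $W(b)\le2\sum_Sw_S\,b(S)^++W_\delta(\hat b)$.
\end{lemma}
\begin{proof}
Match positive to negative mass bottom-up inside each cell. The positive mass left unmatched in a node $S$ is $b(S)^+$. If it is matched in the parent, it travels at most $2w_S$. Afterwards each cell has mass of one sign only. Ship this remainder by an optimal plan for $\hat b$, using~\eqref{eq:delta}.
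\end{proof}

\subsection{Choosing the fractional solution}

For a node $S$ and a group $a$, let $\varphi_{a,S}$ be the function
\[
j\longmapsto\bigl(y_a(p^{-1}(S))-tj\bigr)^+
\]
on the integers, interpolated linearly in between. It is convex. The sampled structure defines the convex function
\[
\Phi(\nu)=\sum_a\sum_Sw_S\,\varphi_{a,S}\bigl(\nu(p^{-1}(S))\bigr),\qquad\nu\in\mathcal K.
\]

\begin{lemma}
\label{lem:ogd}
In polynomial time one can generate a random $\mu\in\mathcal K$, together with a structure that has, conditionally on $\mu$, the distribution described above, such that
\[
\E\bigl[\lambda\Lambda(\mu)+\Phi(\mu)\bigr]=O(\lambda)\,(Z^\star+Z_0/n).
\]
\end{lemma}
\begin{proof}
First fix $\mu$ and sample a structure from it. The value $\varphi_{a,S}(h^\star(p^{-1}(S)))$ is at most the number of points of group $a$ that the optimal repair moves out of $p^{-1}(S)$. So a point moved from $f$ to $f'$ contributes at most $\tau(p(f),p(f'))$ to $\Phi(h^\star)$. Also
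\begin{equation}
\label{eq:topivots}
d(p(f),p(f'))\le\tfrac54d(f,f')+\tfrac12r(f).
\end{equation}
Lemma~\ref{lem:stretch} and~\eqref{eq:r} now give
\begin{equation}
\label{eq:valid}
\E\,\Phi(h^\star)\le\lambda\bigl(\tfrac54Z^\star+\Lambda(\mu)\bigr).
\end{equation}

Run online projected gradient descent on $\mathcal K$. In round $j$, sample a fresh structure from the current point $\mu_j$, and use the loss $L_j=\Lambda+\Phi_j/(2\lambda)$. For convex losses with subgradients of norm at most $G$ on a domain of diameter $D$, the method guarantees
\[
\sum_{j\le J}L_j(\mu_j)\le\sum_{j\le J}L_j(h^\star)+O(GD\sqrt J)
\]
for every sequence of losses~\cite{Zin}. Here $D\le2n$. An optimal potential in~\eqref{eq:W} can be shifted to have minimum zero, so we can compute subgradients with $G\le n^{O(1)}\diam F$. Hence polynomially many rounds make the average regret at most $Z_0/n$.

Take expectations and use~\eqref{eq:valid} and $\Lambda(h^\star)\le3Z^\star$. For a uniformly random round $j$,
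\[
\E\Bigl[\tfrac12\Lambda(\mu_j)+\tfrac1{2\lambda}\Phi_j(\mu_j)\Bigr]\le4Z^\star+Z_0/n .
\]
Return $\mu_j$ and the structure of that round.
\end{proof}

\section{Rounding the bases}
\label{sec:rounding}

Fix $\mu$ and its structure. For each cell $C$, apply Lemma~\ref{lem:laminar} to $\bmu|_C$ and the nodes inside $C$, and call the resulting distribution $\mathcal D_C$. If $\omega(V)<\Gamma$, draw $h$ from $\mathcal D_V$. Otherwise we first choose the total of every cell.

\subsection{The cell totals}

Apply Lemma~\ref{lem:chains} to the cells, with metric $\delta$, weights $\omega(C)$ and threshold $\Gamma$. Let $u\in C$ attain $R(u)=R_C$. By~\eqref{eq:delta}, every cell that meets $B(u,R_C)$ is within $9R_C$ of $C$. Thus
\begin{equation}
\label{eq:chain}
\delta(C,C')\le45R_C\quad\text{if $C'$ precedes $C$ in its chain or lies in the core of that chain.}
\end{equation}

The \emph{gap} of a cell is $\theta_C=\lceil\bmu(C)\rceil-\bmu(C)$. The cell is \emph{partial} if $\theta_C\ge1/8$, and \emph{nearly full} if $0<\theta_C<1/8$. In each chain we mark some cells as \emph{leading}:
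\begin{itemize}[leftmargin=*]
\item the partial cells, in order, until the sum of $1-\theta_C$ over them reaches $1$;
\item the nearly full cells, in order, until the sum of $\theta_C$ over them reaches $1$.
\end{itemize}
If a sum never reaches $1$, all cells of that kind are leading. The remaining partial and nearly full cells are \emph{trailing}. We round $C$ down with probability
\[
q_C=\begin{cases}
1&\text{if $C$ is leading and partial,}\\
8\theta_C&\text{if $C$ is leading and nearly full,}\\
\theta_C&\text{otherwise.}
\end{cases}
\]

Let $\vartheta$ equal $\theta$ on the leading nearly full cells and zero elsewhere. If $\vartheta$ has total at least $1/8$, apply Lemma~\ref{lem:chains} to the cells a second time, with weights $\vartheta$ and threshold $1/8$. Call the resulting lists \emph{gap chains}, and call the radius function $s$. Cut each gap chain greedily into consecutive \emph{segments}, closing a segment as soon as its $\vartheta$-weight reaches $1/8$. The last segment may be incomplete, and every segment has weight less than $1/4$. If $\vartheta$ has total less than $1/8$, there are no segments and we put $s\equiv\infty$.

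Use Lemma~\ref{lem:laminar} to draw a $0/1$ vector $X$ with mean $q$, for the following two laminar families.
\begin{enumerate}[leftmargin=*]
\item For each chain: all prefixes of its trailing partial cells, all prefixes of its trailing nearly full cells, and the set of its leading nearly full cells.
\item For each complete segment: the set of its leading nearly full cells.
\end{enumerate}
Finally, draw $h|_C$ from $\mathcal D_C$ conditioned on $h(C)=\lceil\bmu(C)\rceil-X_C$. A center is \emph{open} if $h_f\ge1$.

\begin{lemma}
\label{lem:round}
\begin{enumerate}[label=(\alph*)]
\item Every nonnegative function of $h|_C$ has expectation at most $8$ times its expectation under $\mathcal D_C$.
\item The sum of $\bmu(C)-h(C)$ over any prefix of a chain is at most $13$.
\item The core of every chain contains at least $13\lceil1/\eps\rceil$ open centers.
\end{enumerate}
\end{lemma}
\begin{proof}
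(a) Under $\mathcal D_C$ the total is rounded down with probability $\theta_C$. We have $\theta_C\le q_C\le8\theta_C$, so neither value of the total becomes more than $8$ times as likely.

(b) We have $\bmu(C)-h(C)=X_C-\theta_C$. Leading partial cells contribute less than $2$. Each kind of trailing cell contributes less than $1$. The leading nearly full cells have $\sum q_C<9$, so at most $9$ of them are rounded down.

(c) Let $m_1$ be the number of pivots in the core with $\bmu_v\ge1$, and let $m_2$ be the mass of the others. Then $m_1+m_2\ge\Gamma$. Pivots of the first kind are open, and each gains less than $1$ in the rounding. By (b), the others have total base at least $m_2-m_1-13$, and each has base at most $1$. So at least $\max\{m_1,m_2-13\}\ge(\Gamma-13)/2$ centers are open.
\end{proof}

Center $f$ has $th_f$ \emph{regular seats} for each group. In every core we also place $13t$ \emph{extra seats} for each group on open centers, at most $\lceil\eps t\rceil$ per center. This is possible by Lemma~\ref{lem:round}(c). We use the same locations for all groups. If $\omega(V)<\Gamma$, there are no extra seats.

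\paragraph{The residual after the fractional plan.} Both halves of the analysis start in the same way. Let $b^0\in\R^V$, let $z$ be a flow on $V$ with $\out_z\ge b^0$, and let $b$ be the vector that takes the place of $b^0$ after rounding. Define
\[
A(b,z)=\sum_Sw_S\,b(S)^++\sum_{u,v}z_{uv}\bigl(d(u,v)+\tau(u,v)\bigr).
\]
Let $\hat z$ be the flow that $z$ induces between distinct cells, and let $\zeta=\hat b-\out_{\hat z}$. Then
\begin{equation}
\label{eq:residual}
\zeta_C\le b(C)-b^0(C)
\qquad\text{and}\qquad
\cost_\delta(\hat z)+\sum_CR_C\,\zeta_C^+=O(A(b,z)).
\end{equation}
For the second bound, $\cost_\delta(\hat z)=O(A)$ by~\eqref{eq:delta}. Also $\zeta_C^+$ is at most $b(C)^+$ plus the flow entering $C$, and each unit of that flow costs at least $R_C$ in $\delta$.

\subsection{Upper bounds}

Fix a group $a$ and let $\bar y(v)=y_a(p^{-1}(v))$. Map an optimal plan from $y_a$ into $t\mu$ through $p$. This gives a plan $z$ from $\bar y$ into $t\bmu$, and by~\eqref{eq:topivots},
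\begin{equation}
\label{eq:upplan}
\cost(z)\le\tfrac54W(y_a-t\mu)+\tfrac12\ip r{y_a}.
\end{equation}

\begin{lemma}
\label{lem:upper}
There is a set of at most $13t\lfloor\eps N_a/(13t)\rfloor$ extra seats such that the capacity vector $c$ of these seats and the regular ones satisfies
\[
W(y_a-c)\le\tfrac14\ip r{y_a}+O\bigl(A(\bar y-th,z)\bigr).
\]
\end{lemma}
\begin{proof}
Moving the points to their pivots costs at most $\frac14\ip r{y_a}$. Put $b=\bar y-th$, $b^0=\bar y-t\bmu$ and $A=A(b,z)$. If $\omega(V)<\Gamma$, then $h(V)\ge\lceil N_{\max}/t\rceil$, so $W_\delta(\hat b)=0$ and Lemma~\ref{lem:bottomup} finishes the proof.

Otherwise, by~\eqref{eq:residual} and Lemma~\ref{lem:round}(b), all prefix sums of $\zeta$ along a chain are at most $13t$. Apply Observation~\ref{obs:back} with the extra seats as the reservoir, and let $\xi$ be the part of them that is used. By~\eqref{eq:chain}, a unit of $\zeta_C^+$ travels at most $45R_C$, and the core of its chain has diameter at most $90R_C$. Hence
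\[
W_\delta(\hat b-\hat\xi)=O(A),
\qquad
\sum_{\text{cores }K}\xi(K)\diam K=O(A).
\]
Lemma~\ref{lem:bottomup} gives a plan from $\bar y$ into $th+\xi$ of cost $O(A)$.

As long as some core has both load on extra seats and unused regular capacity, move load from the former to the latter. This costs $O(A)$ in total. Afterwards, every core whose extra seats are used holds at least $13t/\eps$ points on regular seats. There are at most $\lfloor\eps N_a/(13t)\rfloor$ such cores, and we keep only their extra seats.
\end{proof}

\subsection{Lower bounds}

We begin with the covering lemma. For penalties $\rho:Y\to(0,\infty]$ on a finite metric space $(Y,\delta)$, let
\begin{equation}
\label{eq:flat}
W^\rho(b)=\min_{u\ge0}\bigl(W_\delta(b-u)+\ip\rho u\bigr)
=\max\{\ip gb:0\le g\le\rho,\ g\text{ Lipschitz}\}.
\end{equation}
In words, a unit at $v$ may be discarded at price $\rho(v)$. This is again a minimum-cost flow problem and its dual.

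\begin{lemma}[Covering]
\label{lem:cover}
Let $b$ be integral and let $W^\rho(b)$ be finite. There are an optimal $g$ in~\eqref{eq:flat} and a set $Q\subseteq Y$ with
\[
\sum_{x\in Q}g(x)\le2W^\rho(b),
\]
such that every $v$ with $g(v)>0$ has some $x\in Q$ with $g(v)\le g(x)$ and $\delta(v,x)\le8g(x)$.
\end{lemma}
\begin{proof}
Take an integral optimal solution $(z,u)$, and an optimal $g$ of minimum sum. A \emph{down step} follows an arc of $z$. By complementary slackness, $g$ decreases along it by exactly its length. An \emph{up step} goes from $v$ to any $v'$ with $g(v')=g(v)+\delta(v,v')$. Call $v$ \emph{terminal} if $g(v)=0$ or $u_v>0$. In the second case $g(v)=\rho(v)$.

\emph{Every point reaches a terminal by such steps.} Suppose that the set $Y'$ of points that do not is nonempty. On $Y'$ we have $g>0$ and $u=0$, so $\out_z=b$ there by complementary slackness. No flow leaves $Y'$, so $b(Y')\le0$. No up step leaves $Y'$, so $g$ remains feasible when we lower it slightly on $Y'$. The objective does not decrease, which contradicts the choice of $g$.

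Call $x$ a \emph{peak} if $g(x)>0$ and no $v$ has both $g(v)\ge2g(x)$ and $\delta(x,v)\le2g(v)$.

\emph{For a peak $x$, the solution pays at least $g(x)/2$ on arcs and discards that start in $B(x,2g(x))$.} Follow a simple path of steps from $x$ to a terminal. Regard a discard at the terminal as a final down step of length $\rho$. The down steps then have total length at least $g(x)$.

Consider a down step that starts at $v$ after down steps of total length $D<g(x)/2$ and up steps of total length $H$. Then $g(v)=g(x)+H-D$ and $\delta(x,v)\le H+D$. If $H\ge\frac32g(x)$, then $g(v)\ge\max\{2g(x),H\}$ and $\delta(x,v)\le\frac43H\le2g(v)$. This is impossible for a peak. Hence $\delta(x,v)<2g(x)$. The steps considered have total length at least $g(x)/2$, and by integrality each carries at least one unit. This proves the claim.

Scan the peaks by decreasing $g$, and put $x$ into $Q$ if $\delta(x,x')>4g(x')$ for all $x'$ already in $Q$. The balls $B(x,2g(x))$, $x\in Q$, are disjoint, which gives the bound on the sum.

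Finally let $g(v)>0$. While the current point is not a peak, move to a point that witnesses this. The value of $g$ at least doubles with each move. So we end at a peak $x'$ with $g(x')\ge g(v)$ and $\delta(v,x')\le4g(x')$. Some $x\in Q$ has $g(x)\ge g(x')$ and $\delta(x',x)\le4g(x)$.
\end{proof}

Let $\chi$ equal $X$ on the leading nearly full cells and zero elsewhere. The next lemma says that the whole units $\chi$ can replace the fractional supplies $\vartheta$ in any integral problem. We use the convention $\infty\cdot0=0$.

\begin{lemma}[Closing the gaps]
\label{lem:gaps}
Let $e$ be an integer vector on the cells, let $0\le\xi\le\vartheta$, and suppose that
\[
W_\delta(e-\vartheta-\xi)+\ip s\xi\le A<\infty .
\]
Then $W_\delta(e-\chi)=O(A)$.
\end{lemma}
\begin{proof}
Let $\rho=s/10$ and $M=W^\rho(e)$. The penalties are positive because every $\vartheta_C<1/8$. The value $M$ is finite. This is clear if $s$ is finite. If $s\equiv\infty$, then $\xi=0$, and the total of $e$ is an integer less than $1/8$, hence at most zero.

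\emph{Sparse gaps do not help.} Take $g$ and $Q$ from Lemma~\ref{lem:cover}. For $x\in Q$ we have $8g(x)<s(x)$, so $\vartheta(B(x,8g(x)))<1/8$. Therefore
\[
\ip g\vartheta\le\tfrac18\sum_{x\in Q}g(x)\le M/4,
\]
and
\[
M=\ip g{e-\vartheta-\xi}+\ip g\xi+\ip g\vartheta\le A+M/4 .
\]
Thus $M\le\frac43A$. If $s\equiv\infty$, then $W_\delta(e-\chi)\le W_\delta(e)=M$ and we are done. Assume from now on that $s$ is finite.

\emph{Discarded units can be sent to gaps.} Let $(z_1,u)$ attain $M$, and let $z_2$ attain $W_\delta(e-\vartheta-\xi)$. Write
\[
\out_{z_1}=e-u+v_1,\qquad\out_{z_2}=e-\vartheta-\xi+v_2,\qquad v_1,v_2\ge0.
\]
The flow $z_2$ plus the reverse of $z_1$ ships $u+v_2$ to $\vartheta+\xi+v_1$ at cost at most $M+A$. Decompose it into paths, and keep only those that carry $u$. They deliver some $\eta\le\vartheta+\xi\le2\vartheta$, together with a part of $v_1$. Adding them to $z_1$ shows that
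\[
W_\delta(e-\eta)\le2M+A.
\]
Since $s$ is Lipschitz, comparing the two ends of each path gives
\[
\ip s\eta\le\ip su+M+A\le11M+A .
\]

\emph{Used gaps can be sent to cells that were rounded down.} In each complete segment, the leading nearly full cells have $\sum q_C\ge1$. So the segment contains a cell with $\chi_C=1$; fix one. In each gap chain, ship the part of $\eta$ in the first segment to the fixed cell of that segment. Ship the part in every later segment to the fixed cell of the preceding segment.

Each segment has $\eta$-weight less than $1/2$, so no fixed cell receives more than $1$. The first segment is the core of the gap chain. By Lemma~\ref{lem:chains}, a unit from $C$ therefore travels at most $5s(C)$. Hence $W_\delta(\eta-\chi)\le5\ip s\eta$, and subadditivity finishes the proof.
\end{proof}

Now fix a group, take $\tilde y$ from Lemma~\ref{lem:private}, and let $z$ be an optimal plan from $\bmu$ into $\tilde y$, chosen independently of the hierarchy.

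\begin{lemma}
\label{lem:lower}
$W(h-\tilde y)=O(A(h-\tilde y,z))$.
\end{lemma}
\begin{proof}
Put $b=h-\tilde y$, $b^0=\bmu-\tilde y$ and $A=A(b,z)$. By Lemma~\ref{lem:bottomup} it suffices to bound $W_\delta(\hat b)$. If $\omega(V)<\Gamma$, this is zero because $h(V)\le N_{\min}$.

Otherwise~\eqref{eq:residual} gives $\zeta_C\le\theta_C-X_C$. In particular $\zeta+\chi-\vartheta\le0$ on the cells with gap zero and on the leading nearly full cells. We treat the other cells chain by chain.

Along the partial cells, every prefix sum of $\theta-X$ is at most zero. Indeed, each leading cell contributes $-(1-\theta_C)$. Trailing cells appear only after these contributions have reached $-1$, and together they add less than $1$. By Observation~\ref{obs:back}, we can ship $\zeta^+$ to earlier partial cells.

Along the trailing nearly full cells, every prefix sum is less than $1$. If there are any such cells, the leading nearly full cells precede them and have $\vartheta$-weight at least $1$. Use these as the reservoir in Observation~\ref{obs:back}, with capacities $\vartheta$, and let $\xi\le\vartheta$ be the amount received.

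By~\eqref{eq:chain}, every unit of $\zeta_C^+$ travels at most $45R_C$. If it ends in the reservoir at $C'$, then all of the reservoir is within $90R_C$ of $C'$, so $s(C')\le90R_C$. Adding $\hat z$ and using~\eqref{eq:residual}, we obtain
\[
W_\delta(\hat b+\chi-\vartheta-\xi)+\ip s\xi=O(A).
\]
Apply Lemma~\ref{lem:gaps} to the integer vector $e=\hat b+\chi$.
\end{proof}

\section{The algorithm and the main theorems}
\label{sec:main}

\paragraph{Algorithm.}
\begin{enumerate}[leftmargin=*]
\item Compute $F$ and split it into components as in Section~\ref{sec:reduction}. A component with a single center is already fair. Treat every other component as follows.
\item Run the gradient descent of Lemma~\ref{lem:ogd}, sampling pivots and a hierarchy in each round.
\item Keep the point $\mu$ and the structure of a uniformly random round.
\item Round to an integer vector $h$ and place the extra seats, as in Section~\ref{sec:rounding}.
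\item For each group $a$, find a cheapest assignment to regular and extra seats that gives every center $f$ at least $h_f$ points and uses at most $13t\lfloor\eps N_a/(13t)\rfloor$ extra seats.
\end{enumerate}
Step 5 is a minimum-cost flow problem in which all extra seats drain through one arc. All steps take polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Fairness.} Lemmas~\ref{lem:split}, \ref{lem:private}, \ref{lem:upper} and~\ref{lem:lower} show that Step 5 is feasible for every outcome. A center with $h_f=0$ has no seats. An open center receives between $h_f\ge1$ and $th_f+\lceil\eps t\rceil$ points of every group. This proves (i).

Reducing every count that exceeds $th_f$ to $th_f$ makes all clusters $t$-fair. It removes at most $13t\lfloor\eps N_a/(13t)\rfloor$ points of group $a$, which proves (ii).

Only centers with extra seats can be unfair. Each chain has at most $13t$ such centers and at least $13/\eps$ open ones, so there are at most $\eps tk$ in all. If $\eps\le1/k$, then $\omega(V)\le k<\Gamma$ and there are no extra seats. This proves (iii).

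\emph{Cost.} By Lemma~\ref{lem:split}, the repair cost of a group is at most the sum of its two one-sided costs. Under $\mathcal D_C$, the value $h(S)$ of a node $S$ is the floor or the ceiling of $\bmu(S)$, and has mean $\bmu(S)$.

For the upper bounds, this fact and Lemma~\ref{lem:round}(a) give, conditionally on $\mu$ and the structure,
\[
\E\bigl[(\bar y(S)-th(S))^+\bigr]\le8\,\varphi_{a,S}(\bmu(S)).
\]
Summed with weights $w_S$ over all nodes and groups, this is $8\Phi(\mu)$. The plan in Lemma~\ref{lem:upper} does not depend on the hierarchy, so Lemma~\ref{lem:stretch} applies to the other term of $A$. With~\eqref{eq:upplan} and~\eqref{eq:r}, the upper-bound costs have total expectation $O(\E[\Phi(\mu)+\lambda\Lambda(\mu)])$.

For the lower bounds, $\tilde y(S)$ is an integer, so in the same way
\[
\E\bigl[(h(S)-\tilde y(S))^+\bigr]\le8\,(\bmu(S)-\tilde y(S))^+\le8\sum_{u\in S,\ v\notin S}z_{uv}.
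\]
Summing with weights $w_S$ gives at most $8\sum_{u,v}z_{uv}\tau(u,v)$. By Lemmas~\ref{lem:lower} and~\ref{lem:stretch}, given $\mu$ and $p$,
\[
\E\,W(h-\tilde y)=O(\lambda)\,W(\bmu-\tilde y).
\]
Also $\E\ip\kappa h\le8\ip\kappa\bmu$. Lemma~\ref{lem:private} now yields $\E[W(h-y_a)\mid\mu]=O(\lambda)\,W(\mu-y_a)$. These terms sum to $O(\lambda)\Lambda(\mu)$.

By Lemma~\ref{lem:ogd}, the expected repair cost of a component is $O(\lambda)(Z^\star+Z_0/n)$. Sum over the at most $n$ components, and recall that $Z_0$ is at most the total optimal repair cost. Lemma~\ref{lem:projection} bounds the expected true cost by $O(\lambda)\cdot\OPT$, and $\lambda=O(\log(2/\eps))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
(a) Take $\eps=\max\{1/k,\ t/(2N_{\max})\}$. The output is $t$-fair by part (ii) or part (iii) of Theorem~\ref{thm:main}.

(b) Run the algorithm with parameter $t-s$ and $\eps=s/(t-s)$. A nonempty cluster with smallest group count $m\ge1$ has largest count at most $(t-s)m+s\le tm$.

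(c) Let $s=\lfloor\eta T/L\rfloor$, so $1\le s\le T/2$. Call $t$ \emph{bad} if $\OPT_{t-s}>2\,\OPT_t$, where infeasible instances have value $\infty$. The value $\OPT_t$ is non-increasing in $t$, and its finite nonzero values differ by a factor of at most $n\Delta$. So each residue class modulo $s$ has at most $L$ bad values, and at most $sL\le\eta T$ values are bad in all. For every other $t\in[T,2T)$ apply (b), noting that $t/s\le4L/\eta$.
\end{proof}

\end{document}
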